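\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\od}[1]{\{#1\}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tJ}{\mathsf{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The Heun-Askey-Wilson operator and a Rodrigues formula]
{Diagonalization of the Heun-Askey-Wilson operator\\
and a Rodrigues formula for Bethe states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Bethe ansatz diagonalization of the
Heun-Askey-Wilson operator due to Baseilhac and Pimenta. Their creation
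operators are shown to telescope, so that a Bethe state is a diagonal matrix
applied to a polynomial in one generator of the Askey-Wilson algebra. The
Bethe equations then say that a polynomial has more zeroes than its degree
allows. One argument covers the special, diagonal and generic cases, on every
irreducible finite dimensional representation. It uses no exchange relations,
no separation of variables and no conjectural off-shell identity.
\end{abstract}

\maketitle

{\small MSC:\ 81R50;\ 81R12;\ 33D45.}

\section{Introduction}

Hermite polynomials are the simplest Bethe states, and two classical remarks
account for them. First, their creation operator is a conjugate of a simpler
one, $2x-\frac{d}{dx}=-e^{x^2}\frac{d}{dx}e^{-x^2}$. Its powers therefore
telescope, which is the Rodrigues formula. Second, suppose that
$Q=\prod_{i=1}^n(x-x_i)$ has distinct zeroes obeying the Bethe equations
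$Q''(x_i)=2x_iQ'(x_i)$. Then $2xQ'-Q''-2nQ$ has $n$ zeroes and degree less than
$n$, so it vanishes and $Q$ is an eigenfunction. This argument goes back to
Stieltjes, see \cite[Section 6.7]{Sz}. We show that the same two remarks
suffice at the top of the Askey scheme.

The Askey-Wilson algebra \cite{Z91} has generators $\tA,\tA^*$ and relations
\begin{equation}\label{aw}
\begin{split}
[\tA,[\tA,\tA^*]_q]_{q^{-1}}&=\rho\tA^*+\omega\tA+\eta,\\
[\tA^*,[\tA^*,\tA]_q]_{q^{-1}}&=\rho\tA+\omega\tA^*+\eta^*,
\end{split}
\end{equation}
where $\rho\neq0$. The Heun-Askey-Wilson operator \cite{BTVZ} is
\begin{equation}\label{I}
\tI=\kappa\tA+\kappa^*\tA^*+\kappa_+\chi^{-1}[\tA,\tA^*]_q
+\kappa_-\chi[\tA^*,\tA]_q,\qquad \chi\neq0 .
\end{equation}
The main theorem of Baseilhac and Pimenta \cite[Propositions 3.1--3.4]{BP19}
states that certain strings of creation operators, applied to a reference
state, give eigenvectors of $\tI$ with explicit eigenvalues once the Bethe
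equations hold. It has a special case ($\tI$ is a multiple of $\tA$ or
$\tA^*$), a diagonal case ($\kappa_\pm=0$) and a generic case. In the last two,
the Bethe equations have the inhomogeneous form introduced in \cite{CYSW}.

The proof in \cite{BP19} starts from the reflection equation. It needs four
families of dynamical operators, their exchange relations, their actions on the
reference state and on strings, an off-shell identity and a study of residues.
In the generic case the off-shell identity is \cite[Conjecture 1]{BP19}. It is
noted there that the case of spin $1/2$ follows from the separation of variables
argument of \cite{ABGP}, and that this argument can be extended. The Lie and
Racah analogues \cite{BCSV,BCCV} also rely on the modified algebraic Bethe
ansatz.

Our results are the following.

$(i)$ A Bethe state with roots $x_1,\dots,x_M$ equals $G\,Q(Z)\Omega$. Here
$Q=\prod_i(x-x_i)$, $Z$ is $[\tA^*,\tA]_q$ up to an affine change, $\Omega$ is
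the reference state, and $G$ is a diagonal matrix independent of the roots. The
same $G$ conjugates $\tI$ into an operator with a simple action on polynomials
in $Z$. See Proposition \ref{rod}.

$(ii)$ The theorem of \cite{BP19} follows in all three cases at once, with the
same states and with no conjecture assumed. See Proposition \ref{main}. Three
misprinted coefficients of \cite{BP19} are corrected in Appendix \ref{dict}.

$(iii)$ For generic parameters the Bethe states are non-zero, and every
eigenvector is a Bethe state. See Corollary \ref{compl}.

Several ingredients are known. When the gauge parameter $\beta$ of \cite{BP19}
is zero, one has $G=1$. For that case, the form $Q(Z)\Omega$ and the role of the
characteristic polynomial of $Z$ appear in \cite[Appendix C]{BP19}, and are
developed in \cite{BP25}. This is the closest earlier work, and it leaves aside
the generic case, which needs $\beta\neq0$. The polynomial module of Subsection
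\ref{poly} and the spectrum of $Z$ are known \cite{Z91,H}; we prove what we need
of them. Bethe equations are related to polynomial solutions of difference or
differential equations in \cite{WZ}, \cite[Section 4]{BP19} and \cite{BCSV}, and
the last paper also discusses completeness. Intertwiners that are products of
$q$-shifted factorials occur as K-operators \cite{BT} and in quantum cluster
mutations \cite{FG}. The step that we have not found in the literature is Lemma
\ref{key}, which removes $\beta$ from the states and from the operator at the
same time.

Section \ref{s2} defines the operator and the Bethe states. Section \ref{s3}
contains the whole proof. Section \ref{s4} treats completeness. Appendix
\ref{dict} translates our formulas into those of \cite{BP19}.

\medskip
\noindent{\bf Notations:} The scalar $q\in\C^*$ is not a root of unity. We set
\[
\ev{y}=y+y^{-1},\qquad \od{y}=y-y^{-1},\qquad [n]_q=\od{q^n}/\od{q},\qquad
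[X,Y]_q=qXY-q^{-1}YX .
\]

\section{The Heun-Askey-Wilson operator and its Bethe states}\label{s2}

\subsection{Representations}\label{reps}
Let $V$ be an irreducible representation of \eqref{aw} of dimension $N+1$.
Write $\rho=-r^2\od{q^2}^2$, let $\tA,\tA^*$ act as $rX,rY$, and put
$d=q^{N+1}$. As in \cite{BP19}, the representation is described by scalars
$a,b,c\in\C^*$. The eigenvalues of $X$ and $Y$ are
\begin{equation}\label{spec}
\theta_j=\ev{aq^{N-2j}},\qquad\theta^*_j=\ev{bq^{2j-N}},\qquad 0\le j\le N,
\end{equation}
and $\omega=r^2\od{q}^2\gamma_c$, $\eta=r^3\od{q}\od{q^2}\gamma_b$,
$\eta^*=r^3\od{q}\od{q^2}\gamma_a$, where
\begin{equation}\label{gam}
\gamma_a=\ev{a}\ev{d}-\ev{b}\ev{c},\quad
\gamma_b=\ev{b}\ev{d}-\ev{a}\ev{c},\quad
\gamma_c=\ev{c}\ev{d}-\ev{a}\ev{b}.
\end{equation}
We use \eqref{spec} to define $\theta_j^*$ for all $j\in\mathbb Z$. The
reference state $\Omega$ is an eigenvector of $Y$ for $\theta_0^*$.

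In \cite{BP19} the pair $X,Y$ is a Leonard pair and $a,b,c$ are generic. In that
setting our proof uses no outside result. To reach the remaining values of
$a,b,c$ by continuity, we quote Huang's classification
\cite[Sections 3 and 4]{H}:

\begin{quote}
Every irreducible representation of dimension $N+1$ satisfies \eqref{spec} and
\eqref{gam} for some $a,b,c$, unique up to inverting any of them. For each such
choice it is isomorphic to the module $V_N(a^{-1},b,-c)$ of \cite{H}. On this
module $X$ is lower bidiagonal with diagonal $\theta_0,\dots,\theta_N$, and $Y$
is upper bidiagonal with diagonal $\theta^*_0,\dots,\theta^*_N$. The entries are
Laurent polynomials in $a,b,c$, and the relations hold for all $a,b,c\in\C^*$.
\end{quote}
By irreducibility the superdiagonal of $Y$ has no zero, so $\Omega$ is the first
basis vector up to a scalar.

Define $Z$ by the first relation below. The other two are then \eqref{aw}:
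\begin{align}
[Y,X]_q&=\od{q^2}Z-\od{q}\gamma_c,\label{r1}\\
[Z,Y]_q&=\od{q^2}X-\od{q}\gamma_a,\label{r2}\\
[X,Z]_q&=\od{q^2}Y-\od{q}\gamma_b.\label{r3}
\end{align}
Define also $Z'$ and $X'$ by
\begin{equation}\label{primes}
[X,Y]_q=\od{q^2}Z'-\od{q}\gamma_c,\qquad [Y,Z]_q=\od{q^2}X'-\od{q}\gamma_a .
\end{equation}
From \eqref{r2} and the definition of $X'$ alone one gets
\begin{equation}\label{Xp}
qX+q^{-1}X'=ZY+\gamma_a,\qquad [Z,X']_q=[X,Z]_q,
\end{equation}
the second because $[Z,[Y,Z]_q]_q=[[Z,Y]_q,Z]_q$ for any two operators. With
$k_\pm=r^2\od{q^2}\kappa_\pm\chi^{\mp1}$ and $k=k_++k_-$, the operator \eqref{I}
becomes
\begin{equation}\label{I2}
\tI=r\kappa X+r\kappa^*Y+k_-Z+k_+Z'-k\gamma_c/\ev{q}.
\end{equation}

\subsection{Bethe states}
Up to a scalar factor (see Appendix \ref{dict}), the creation operator
$\mathscr B^+$ of \cite{BP19} is
\begin{equation}\label{B}
B(y,t)=(Z-y)+t\,(yY-\ev{q}X+\gamma_a)+t^2(Z'-y),\qquad y,t\in\C .
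\end{equation}
Fix $t_0\in\C$ and an integer $M\ge0$, and put $t_l=q^{-2l}t_0$ and $\tau=qt_M$.
The Bethe state with roots $x_1,\dots,x_M$, and its Q-polynomial, are
\begin{equation}\label{Psi}
\Psi=B(x_1,t_{M-1})\cdots B(x_{M-1},t_1)B(x_M,t_0)\,\Omega,\qquad
Q(x)=\prod_{i=1}^M(x-x_i).
\end{equation}
Throughout, we assume
\begin{equation}\label{gauge}
k_-\tau^2+r\kappa\tau+k_+=0,\qquad
\begin{cases}0\le M\le N&\text{if }\kappa=\kappa_\pm=0,\\
M=N&\text{otherwise.}\end{cases}
\end{equation}
This includes the three cases of \cite{BP19}. The scalar $\tau$ is arbitrary in
the special case, it is zero in the diagonal case, and it is a root of the
quadratic in the generic case.

A second family of states, labelled $\epsilon=-$ in \cite{BP19}, is built on the
eigenvector of $X$ for $\theta_0$. It comes from the substitution
\begin{equation}\label{swap}
X\leftrightarrow Y,\qquad a\leftrightarrow b,\qquad
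\kappa\leftrightarrow\kappa^*,\qquad q\to q^{-1},
\end{equation}
with $Z,Z',c,r,k_\pm$ unchanged. Since $[X,Y]_{q^{-1}}=-[Y,X]_q$, this preserves
\eqref{spec}--\eqref{r3}, the definition of $Z'$, and \eqref{I2}. Hence every
statement below also holds after \eqref{swap}, and only the family $\epsilon=+$
needs a proof.

\section{Diagonalization of the Heun-Askey-Wilson operator}\label{s3}

We call $(b,c)$ \emph{generic} if none of $b^2,c^2,\tau b,\tau/b$ is an integer
power of $q$. The scalars $\theta^*_j$, $j\in\mathbb Z$, are then distinct. We
put
\[
w_j=bq^{2j+1-N},\qquad\text{so that}\qquad
\theta^*_j=\ev{w_j/q},\quad\theta^*_{j+1}=\ev{qw_j}.
\]

\subsection{Preliminaries}
In this subsection and the next, $(b,c)$ is generic and matrices are written in
an eigenbasis of $Y$, ordered as in \eqref{spec} and starting with $\Omega$. To
a position $(i,j)$ with $|i-j|=1$ we attach a scalar $w$: it is $w_i$ if
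$j=i+1$, and $w_j^{-1}$ if $i=j+1$. In both cases $\theta^*_i=\ev{w/q}$ and
$\theta^*_j=\ev{qw}$.

\begin{lem}\label{entries}
The matrices $X',Z,X,Z'$ are tridiagonal. For $|i-j|=1$,
\begin{equation}\label{off}
X'_{ij}=w^{-1}Z_{ij},\qquad X_{ij}=wZ_{ij},\qquad Z'_{ij}=w^2Z_{ij}.
\end{equation}
On the diagonal, $X'_{jj}=X_{jj}$, $Z'_{jj}=Z_{jj}$ and
\begin{equation}\label{diag}
\theta_j^*Z_{jj}=\ev{q}X_{jj}-\gamma_a,\qquad
\theta_j^*X_{jj}=\ev{q}Z_{jj}-\gamma_c .
\end{equation}
\end{lem}

\begin{proof}
The last claims are the diagonal entries of \eqref{r1}, \eqref{r2} and
\eqref{primes}. For $i\neq j$ the same relations read
\[
X_{ij}=pZ_{ij},\quad Z'_{ij}=pX_{ij},\quad
Z_{ij}=p'X_{ij},\quad X'_{ij}=p'Z_{ij},
\]
where $\od{q^2}p=q\theta^*_j-q^{-1}\theta^*_i$ and
$\od{q^2}p'=q\theta^*_i-q^{-1}\theta^*_j$. So all four entries vanish unless
$pp'=1$. Now
$\od{q^2}^2(1-pp')=(\theta_i^*-\theta^*_{j+1})(\theta_i^*-\theta^*_{j-1})$,
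which is zero only for $|i-j|=1$. In that case $p=w$ and $p'=w^{-1}$.
\end{proof}

\subsection{A Rodrigues formula}
For a scalar $\sigma$, say that $G=\operatorname{diag}(g_0,\dots,g_N)$ has
\emph{type} $\sigma$ if
\begin{equation}\label{type}
(1-\sigma w)\,g_j=(1-\sigma/w)\,g_i\qquad\text{whenever }|i-j|=1 .
\end{equation}
Exchanging $i$ and $j$ inverts $w$. So \eqref{type} is the single recursion
$(1-\sigma w_j)g_{j+1}=(1-\sigma/w_j)g_j$.

\begin{lem}\label{key}
{\rm(a)} If $G$ has type $\sigma$, then
\[
(Z-\sigma X)\,G=G\,(Z-\sigma X'),\qquad (X-\sigma Z')\,G=G\,(X-\sigma Z).
\]
{\rm(b)} If $G$ has type $qt$, then $\tilde G=(1-tY+t^2)G$ has type $t/q$, and
\[
B(y,t)\,G=\tilde G\,(Z-y).
\]
\end{lem}

\begin{proof}
(a) The diagonal entries agree by Lemma \ref{entries}. By \eqref{off}, the
entries with $|i-j|=1$ are \eqref{type} multiplied by $Z_{ij}$ and by $wZ_{ij}$,
respectively.

(b) By \eqref{diag}, $B(y,t)_{jj}=(1-t\theta_j^*+t^2)(Z_{jj}-y)$, so the
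diagonal entries agree. For $|i-j|=1$, \eqref{off} gives
$B(y,t)_{ij}=(1-qtw)(1-tw/q)Z_{ij}$. On the other hand, by \eqref{type} with
$\sigma=qt$,
\begin{align*}
\tilde g_i&=(1-tw/q)(1-qt/w)\,g_i=(1-tw/q)(1-qtw)\,g_j,\\
\tilde g_j&=(1-t/(qw))(1-qtw)\,g_j .
\end{align*}
The first line says that $B(y,t)_{ij}\,g_j=\tilde g_iZ_{ij}$. The two lines
together say that $\tilde G$ has type $t/q$.
\end{proof}

Define
\begin{equation}\label{J}
\lambda'=-\tau k_-,\qquad\lambda=r\kappa-\lambda',\qquad
\tJ=\lambda X+\lambda'X'+r\kappa^*Y+k\big(Z-\gamma_c/\ev{q}\big).
\end{equation}

\begin{prop}\label{rod}
For generic $(b,c)$ there is an invertible diagonal matrix $G$, independent of
$x_1,\dots,x_M$, such that
\[
\Psi=G\,Q(Z)\,\Omega\qquad\text{and}\qquad\tI\,G=G\,\tJ .
\]
\end{prop}

\begin{proof}
Let $G_0$ be the matrix of type $qt_0$ with $G_0\Omega=\Omega$, and put
$G_{l+1}=(1-t_lY+t_l^2)G_l$. By genericity, $G_0$ exists and all the $G_l$ are
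invertible. By Lemma \ref{key}(b), $G_l$ has type $qt_l$ and
$B(y,t_l)G_l=G_{l+1}(Z-y)$. So the product \eqref{Psi} telescopes to
$G_MQ(Z)\Omega$. Take $G=G_M$, which has type $\tau$.

Condition \eqref{gauge} means $k_+=-\tau\lambda$. Hence
\begin{align*}
\tI&=k_-(Z-\tau X)+\lambda(X-\tau Z')+r\kappa^*Y-k\gamma_c/\ev{q},\\
\tJ&=k_-(Z-\tau X')+\lambda(X-\tau Z)+r\kappa^*Y-k\gamma_c/\ev{q},
\end{align*}
and Lemma \ref{key}(a) gives $\tI G=G\tJ$.
\end{proof}

\subsection{The action on polynomials}\label{poly}
It remains to see how $\tJ$ acts on the vectors $f(Z)\Omega$. Put
\[
\xi_0=q^{-1}\big(d\ev{a}-b^{-1}\ev{c}\big),\qquad
\xi_0'=q\gamma_a-q^2\xi_0=q\big(d^{-1}\ev{a}-b\ev{c}\big).
\]
For any $b,c$, define linear operators $\cX,\cY$ on $\C[x]$ by
$\cY1=\theta_0^*$, $\cX1=x/w_0+\xi_0$ and
\begin{equation}\label{rec}
\begin{split}
\cY(xf)&=q^2x\,\cY f-q\big(\od{q^2}\cX-\od{q}\gamma_a\big)f,\\
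\cX(xf)&=q^{-2}x\,\cX f+q^{-1}\big(\od{q^2}\cY-\od{q}\gamma_b\big)f .
\end{split}
\end{equation}
These are the relations \eqref{r2}, \eqref{r3} for the triple $(\cX,\cY,x)$.
Define $\cX'$ and $\cJ$ from this triple by \eqref{primes} and \eqref{J}, so
that \eqref{Xp} holds for it too. In particular $\cX'1=w_0x+\xi_0'$ and
$\cX'(xf)=q^2x\cX'f-q(\od{q^2}\cY-\od{q}\gamma_b)f$. Induction on $n$ gives, up
to terms of degree less than $n$,
\begin{equation}\label{lead}
\cY x^n\equiv\theta_n^*x^n,\quad
\cX x^n\equiv w_n^{-1}x^{n+1}+q^{-2n}\xi_0x^n,\quad
\cX'x^n\equiv w_nx^{n+1}+q^{2n}\xi_0'x^n ,
\end{equation}
where the step for $\cY$ uses $\theta^*_{n+1}=q^2\theta_n^*-q\od{q^2}/w_n$.

Introduce
\begin{equation}\label{FH}
F(z)=\big(\ev{qbz}+\ev{a}\big)\big(\ev{q^{-N}z}-\ev{c}\big),\qquad
H(x)=\prod_{j=0}^N\big(x-\ev{cq^{2j-N}}\big).
\end{equation}

\begin{lem}\label{zero}
Let $z\in\C^*$ and $f=(x-\ev{z})h$ with $h\in\C[x]$. Put
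$E_\pm=\od{q}F(z^{\pm1})\,h(\ev{q^{\pm2}z})$. Then, at the point $x=\ev{z}$,
\[
\od{z}\,\cY f=E_+-E_-,\qquad
\od{z}\,\cX f=\frac{E_+}{qz}-\frac{zE_-}{q},\qquad
\od{z}\,\cX'f=qzE_+-\frac{qE_-}{z}.
\]
\end{lem}

\begin{proof}
For $P\in\C[x]$, let $D(P)$ be the value of $z\cY P-q\cX P$ at $x=\ev{z}$. By
\eqref{rec},
\[
D(xP)=\ev{q^2z}\,D(P)+\od{q}(qz\gamma_a+\gamma_b)\,P(\ev{z}).
\]
The last term vanishes if $P$ is a multiple of $x-\ev{z}$. Hence
$D(f)=h(\ev{q^2z})\,D(x-\ev{z})$. Now take $P=1$, put $y=qz$, and use
$\ev{q^2z}-\ev{z}=\od{q}\od{y}$:
\begin{align*}
\frac{D(x-\ev{z})}{\od{q}}
&=\od{y}\Big(\od{by/d}-d\ev{a}+b^{-1}\ev{c}\Big)+y\gamma_a+\gamma_b\\
&=\ev{by}\ev{y/d}+\ev{a}\ev{y/d}-\ev{c}\ev{by}-\ev{a}\ev{c}=F(z).
\end{align*}
So $z\cY f-q\cX f=E_+$ at $x=\ev{z}$. Replacing $z$ by $z^{-1}$ gives
$z^{-1}\cY f-q\cX f=E_-$. The first two formulas follow, and the third follows
from them by \eqref{Xp}.
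\end{proof}

\begin{lem}\label{model}
Let $(b,c)$ be generic. For every $f\in\C[x]$,
\begin{equation}\label{inter}
Xf(Z)\Omega=(\cX f)(Z)\Omega,\qquad Yf(Z)\Omega=(\cY f)(Z)\Omega,
\end{equation}
and therefore $\tJ f(Z)\Omega=(\cJ f)(Z)\Omega$. Moreover $H(Z)\Omega=0$.
\end{lem}

\begin{proof}
By \eqref{off}, $(X-Z/w_0)\Omega=(X_{00}-Z_{00}/w_0)\Omega$. Evaluating
$(d/b)\gamma_a+\gamma_c$ first by \eqref{diag} and then by \eqref{gam} gives
\[
q\od{d/b}\,(X_{00}-Z_{00}/w_0)=(d/b)\gamma_a+\gamma_c=q\od{d/b}\,\xi_0 .
\]
Since $\od{d/b}\neq0$, \eqref{inter} holds for $f=1$. By \eqref{r2}, \eqref{r3}
and \eqref{rec}, it passes from $f$ to $xf$, so it holds for all $f$.

Apply Lemma \ref{zero} to $f=H$ and $z=cq^{2j-N}$, $0\le j\le N$. Then $E_+=0$,
because $h(\ev{q^2z})=0$ if $j<N$ and $F(z)=0$ if $j=N$. Likewise $E_-=0$,
because $h(\ev{q^{-2}z})=0$ if $j>0$ and $F(z^{-1})=0$ if $j=0$. As
$\od{z}\neq0$, the polynomial $\cY H-\theta^*_{N+1}H$ vanishes at the $N+1$
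distinct zeroes of $H$. Its degree is at most $N$ by \eqref{lead}, so it is
zero. Thus $(Y-\theta^*_{N+1})H(Z)\Omega=0$, and $\theta^*_{N+1}$ is not an
eigenvalue of $Y$.
\end{proof}

\subsection{Diagonalization of the special, diagonal and generic cases}
Set
\[
\delta_n=k+\lambda w_n^{-1}+\lambda'w_n,\qquad
\Delta(z)=r\kappa^*+\lambda(qz)^{-1}+\lambda'qz,
\]
and
\begin{equation}\label{Lam}
\begin{split}
\Lambda={}&r\kappa^*\theta^*_M-\frac{k\gamma_c}{\ev{q}}
+\big(\lambda q^{-N}+\lambda'q^N\big)\ev{a}\\
&+\Big([N+1]_q\,\delta_N-\frac{\lambda}{bq^{2N+1}}-\lambda'bq^{2N+1}\Big)\ev{c}
-\delta_{N-1}\sum_{i=1}^Mx_i .
\end{split}
\end{equation}
These scalars are chosen so that the polynomial
\begin{equation}\label{R}
R=\cJ Q-\Lambda Q-\delta_NH\qquad\text{has degree less than }M .
\end{equation}
Indeed, in the special case $\lambda=\lambda'=k=0$, so
$R=r\kappa^*(\cY-\theta_M^*)Q$ and \eqref{lead} applies. Otherwise $M=N$. Then
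\eqref{lead} shows that $\cJ Q$ begins with
\[
\delta_Nx^{N+1}+\Big(r\kappa^*\theta_N^*-\frac{k\gamma_c}{\ev{q}}
+\lambda q^{-2N}\xi_0+\lambda'q^{2N}\xi_0'-\delta_{N-1}\sum_ix_i\Big)x^N,
\]
while $H$ begins with $x^{N+1}-[N+1]_q\ev{c}\,x^N$.

\begin{prop}\label{offshell}
For any $b,c$ there is a linear map $S$ from the polynomials of degree at most
$M$ to $V$ such that, for all $x_1,\dots,x_M$,
\begin{equation}\label{os}
\Psi=S(Q),\qquad\tI\,\Psi=\Lambda\Psi+S(R).
\end{equation}
\end{prop}

\begin{proof}
For generic $(b,c)$ take $S(f)=Gf(Z)\Omega$. By Proposition \ref{rod} and Lemma
\ref{model}, $\Psi=S(Q)$ and
$\tI\Psi=G(\cJ Q)(Z)\Omega=\Lambda\Psi+S(R)$.

Irreducibility has not been used in this section. We may therefore vary $(b,c)$
in the bidiagonal matrices of Subsection \ref{reps}, keeping
$a,r,t_0,\kappa,\kappa^*,k_\pm$ fixed. Choose $M+1$ tuples of roots whose
Q-polynomials form a basis of the polynomials of degree at most $M$, and define
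$S$ on this basis by $S(Q)=\Psi$. This map is continuous in $(b,c)$ and agrees
with the previous one for generic $(b,c)$. Generic pairs are dense, so
\eqref{os} holds everywhere.
\end{proof}

We can now prove the main theorem.

\begin{prop}\label{main}
Let $V$ be any irreducible representation of \eqref{aw} of dimension $N+1$, and
assume \eqref{gauge}. Let $x_i=\ev{z_i}$, $1\le i\le M$, be distinct, with
$z_i^2\neq1$, and suppose that they satisfy the Bethe equations
\begin{equation}\label{BE}
\begin{split}
\Delta(z_i)F(z_i)\prod_{j\neq i}\big(\ev{q^2z_i}-x_j\big)
-\Delta(z_i^{-1})F(z_i^{-1})&\prod_{j\neq i}\big(\ev{q^{-2}z_i}-x_j\big)\\
&=\frac{\od{z_i}}{\od{q}}\,\delta_NH(x_i).
\end{split}
\end{equation}
Then $\tI\,\Psi=\Lambda\Psi$, with $\Psi$ given by \eqref{Psi} and $\Lambda$ by
\eqref{Lam}. The same holds after the substitution \eqref{swap}.
\end{prop}

\begin{proof}
By Lemma \ref{zero} with $f=Q$ and $z=z_i$, the left side of \eqref{BE} equals
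$\od{z_i}(\cJ Q)(x_i)/\od{q}$. So \eqref{BE} says that $R(x_i)=0$. The
polynomial $R$ has $M$ distinct zeroes and degree less than $M$. Hence $R=0$,
and \eqref{os} gives the result.
\end{proof}

In the special case $\delta_N=0$ and $\Delta$ is constant, so \eqref{BE} is
homogeneous, and $\Lambda=r\kappa^*\theta_M^*$. In the diagonal case
$\lambda=r\kappa$ and $\lambda'=k=0$, so $\delta_N=r\kappa/(bd)$ and
\begin{equation}\label{Ld}
\Lambda=r\kappa^*\theta_N^*+\frac{r\kappa}{bq^N}
\Big(b\ev{a}+[N]_q\ev{c}-q\sum_{i=1}^Nx_i\Big).
\end{equation}
In the generic case $\lambda$ and $\lambda'$ have sum $r\kappa$ and product
$k_+k_-$.

\begin{example}\label{ex}
The spin-$\frac12$ chain of \cite[Section 5.2.1]{BP19} has a sector with $q=2$,
$r=1$, $N=1$ and $a=b=-c=1/4$, which is not generic in our sense. The couplings
used there are $\kappa=-5/(4\sqrt2)$, $\kappa^*=-9/(4\sqrt2)$, $k_+=-1/8$ and
$k_-=225/256$. Take $\lambda=5/(32\sqrt2)$ and $\lambda'=-9\lambda$. Then
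\eqref{BE} has the solutions $x_1\approx-1.9829\pm3.5127i$, and \eqref{Lam}
gives $\Lambda\approx-8.1372-0.94726\,x_1\approx-6.259\mp3.327i$. These are the
values found there by direct diagonalization.
\end{example}

\section{The Baxter T-Q relation and completeness}\label{s4}

The equation $R=0$, that is
\begin{equation}\label{TQ}
\cJ Q=\Lambda Q+\delta_NH,
\end{equation}
is the Baxter T-Q relation of the problem. By Proposition \ref{offshell} it
implies $\tI\Psi=\Lambda\Psi$ even when $Q$ has multiple zeroes. The following
converse is not needed for the main theorem.

\begin{cor}\label{compl}
Let $(b,c)$ be generic. Then every Bethe state \eqref{Psi} is non-zero.
Moreover:
\begin{itemize}
\item[(a)] In the special case with $\kappa^*\neq0$, \eqref{TQ} has one monic
solution of each degree $M\le N$, and the corresponding states form a basis of
$V$.
\item[(b)] If $M=N$ and $\delta_0\cdots\delta_{N-1}\neq0$, every eigenvector of
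$\tI$ is proportional to the Bethe state of a unique monic solution of
\eqref{TQ} of degree $N$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{model}, the image of $f\mapsto f(Z)\Omega$ is stable under $X$ and
$Y$, so it is $V$. The kernel contains the ideal $(H)$, and equals it by counting
dimensions. Thus $f\mapsto Gf(Z)\Omega$ is a bijection from the polynomials of
degree at most $N$ to $V$, and $\Psi\neq0$.

Part (a) holds because $\cY$ is triangular with distinct diagonal entries. For
(b), write an eigenvector with eigenvalue $\Lambda'$ as a multiple of
$Gf(Z)\Omega$, with $f$ monic of degree $n\le N$. Then $H$ divides
$\cJ f-\Lambda'f$. If $n<N$, this polynomial has degree exactly $n+1\le N$,
since $\delta_n\neq0$. That is impossible, so $n=N$. Comparing the two leading
coefficients gives $\cJ f-\Lambda'f=\delta_NH$ and $\Lambda'=\Lambda$.
\end{proof}

We do not claim that these solutions always have simple zeroes.

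\appendix
\section{Comparison with the formulas of Baseilhac and Pimenta}\label{dict}

This appendix only changes notation. Numbers refer to the arXiv version of
\cite{BP19}, whose parameters are related to ours by
\[
N=2s,\quad r=\tfrac12q^{(\nu+\nu')/2},\quad a=e^{\mu},\quad b=e^{\mu'},\quad
c=v^2,\quad z_i=qu_i^2,\quad x_i=\ev{q}U_i .
\]
A superscript $\epsilon=+$ denotes one of our objects, and $\epsilon=-$ its
image under \eqref{swap}.

\subsection*{The states}
Put $y=\ev{qu^2}$ and $y_0=\omega/\od{q}+\rho y/\od{q^2}$. After regrouping, the
creation operators of \cite[Appendix A]{BP19} are
\begin{align*}
\mathscr B^\epsilon(u,m)=\frac{u^{-\epsilon}\od{u^2}}
{\alpha q^{2\epsilon(m+1)}-\beta}
\Big(&\frac{\chi q^{\epsilon m}}{\rho}\big([\tA^*,\tA]_q+y_0\big)\\
&-\frac{\beta^2q^{-\epsilon m}}{\chi}\big([\tA,\tA^*]_q+y_0\big)
+\beta L^\epsilon\Big),
\end{align*}
with $L^+=\ev{q}(\tA+\eta^*/\rho)-y\tA^*$ and
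$L^-=y\tA-\ev{q}(\tA^*+\eta/\rho)$. The two inner brackets equal
$r^2\od{q^2}(Z-y)$ and $r^2\od{q^2}(Z'-y)$. Also
$L^+=-r(yY-\ev{q}X+\gamma_a)$ and $L^-=r(yX-\ev{q}Y+\gamma_b)$. Therefore
\[
\mathscr B^\epsilon(u,m)=
\frac{\chi q^{\epsilon m}u^{-\epsilon}\od{u^2}}
{\od{q^2}(\beta-\alpha q^{2\epsilon(m+1)})}\;
B^\epsilon\Big(y,\ \frac{\epsilon\beta r\od{q^2}}{\chi q^{\epsilon m}}\Big).
\]
So the state
$\mathscr B^\epsilon(u_1,m_0+2M-2)\cdots\mathscr B^\epsilon(u_M,m_0)
|\Omega^\epsilon\rangle$ of \cite{BP19} is a multiple of $\Psi^\epsilon$, with
$\tau=\epsilon\beta r\od{q^2}\chi^{-1}q^{\epsilon(1-m_0-2M)}$.

In the diagonal case \cite{BP19} takes $\beta=0$, that is $\tau=0$. In the
generic case it writes $\kappa_+=q^\varphi/2$, $\kappa_-=-q^{\varphi'}/2$,
$\kappa=K\cosh\xi$ and $\kappa^*=K\cosh\xi'$, where
$K=\rho^{1/2}q^{(\varphi+\varphi')/2}$. Put $\zeta=\xi$ for $\epsilon=+$ and
$\zeta=-\xi'$ for $\epsilon=-$. The choice of $\beta$ made there gives
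\[
\tau=-r\od{q^2}\chi^{-1}\rho^{-1/2}q^{(\varphi-\varphi')/2}e^{\zeta},\qquad
\lambda=\tfrac12rKe^{-\zeta},\qquad\lambda'=\tfrac12rKe^{\zeta}.
\]
Thus $\tau\lambda=-k_+$, which is \eqref{gauge}.

\subsection*{The equations}
With $z=qu^2$, the functions in the Bethe equations of \cite{BP19} are
\begin{gather*}
\Lambda_1^\epsilon(u)=ru^{-\epsilon}F^\epsilon(z^{-\epsilon}),\qquad
\Lambda_2^\epsilon(u)=ru^{-\epsilon}\frac{\od{u^2}}{\od{z}}
F^\epsilon(z^{\epsilon}),\\
f(u_i,u_j)=\frac{\ev{q^{-2}z_i}-x_j}{x_i-x_j},\qquad
h(u_i,u_j)=\frac{\ev{q^{2}z_i}-x_j}{x_i-x_j},
\end{gather*}
and the product over $k$ in the inhomogeneous term is $H(x_i)$. In the diagonal
and generic cases respectively, $\Delta^\epsilon(z^{-\epsilon})$ equals
$r\Delta_d(u)$ and $r\Delta_g(u)$, and $\delta_N^\epsilon$ equals
\[
(-1)^N\epsilon q^\epsilon\kappa^{(1+\epsilon)/2}(\kappa^*)^{(1-\epsilon)/2}
\delta_d\qquad\text{and}\qquad(-1)^{N+1}\delta_g
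\]
(with $\chi=-\frac12q^\nu\od{q^2}$, as in \cite{BP19}). Hence the $i$-th Bethe
equation of \cite{BP19} is \eqref{BE} multiplied, up to a non-zero factor, by
$\od{u_i^2}\big/\big(\od{z_i}\prod_{j\neq i}(x_i-x_j)\big)$. The restrictions on
the roots in Proposition \ref{main} say exactly that this denominator is not
zero. If $\od{u_i^2}=0$, the state of \cite{BP19} is zero and there is nothing
to prove. The eigenvalues in \cite[Propositions 3.1--3.4]{BP19} are \eqref{Lam},
or \eqref{Ld}, and their images under \eqref{swap}.

These identifications hold after three misprints are corrected.
\begin{enumerate}
\item The inhomogeneous term in the Bethe equations of
\cite[Proposition 3.3]{BP19} lacks a factor $(-1)^{2s}$. The factor is present
in the T-Q relation \cite[Proposition 4.3]{BP19}.
\item In $\Lambda_{g,+}^{2s}$ of \cite[Proposition 3.4]{BP19}, $q^{\nu+\nu'}$
should be $q^{(\nu+\nu')/2}$. The numerical values quoted in Example \ref{ex}
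agree with the corrected formula.
\item In $\Lambda_{g,-}^{2s}$, the factor $\theta_{2s}|_{\mu\to\mu-\xi}$ should
be $r\od{e^{\xi'-\mu}q^{2s}}$.
\end{enumerate}
The last two concern the coefficient of $\sum_ix_i$. Our value $-\delta_{N-1}$
is also the one obtained by letting $u\to\infty$ in the function
$\Lambda^{2s}_{g,\epsilon}(u,\bar u)$ from the proof of
\cite[Proposition 3.4]{BP19}.

\end{document}
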